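\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{Annuli minimize the gradient jump in the $\sigma_k$-Loewner--Nirenberg problem, and smooth sub-solutions do not prevent jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge3$ and $2\le k\le n$. We prove that, on every smooth bounded domain with disconnected boundary, the gradient of the solution $u$ to the $\sigma_k$-Loewner--Nirenberg problem jumps across a rectifiable set of dimension $n-1$, and that the $L^{n-1}$ norm of the jump of $\nabla\ln u$ is at least its value for an annulus. Non-zero real homology in a degree $j>n-k$ forces non-differentiability on a set of positive $j$-dimensional measure, and this dimension is sharp. We also construct a domain which has a smooth sub-solution but no differentiable solution, and closed manifolds with negative definite Schouten tensor on which the $\sigma_k$-Yamabe problem has no $C^1$ solution.
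\end{abstract}

\section{Introduction}

Throughout, $n\ge3$ and $\mathring g$ is the Euclidean metric. Given a positive function $u$ on an open subset of $\RR^n$, we write
\[
u^{\frac4{n-2}}\mathring g=e^{2v}\mathring g=w^{-2}\mathring g .
\]
The Schouten tensor $A^u$ of this metric, viewed as an endomorphism, is given by
\begin{equation}\label{eq:A}
-A^u=e^{-2v}\big(\nabla^2v+Q(\nabla v)\big)=-w\nabla^2w+\tfrac12|\nabla w|^2I,
\end{equation}
where $Q(p)=\frac12|p|^2I-p\otimes p$. Let $\sigma_k$ be the $k$-th elementary symmetric function and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}\subset\RR^n$. The $\sigma_k$-Loewner--Nirenberg problem on a smooth bounded domain $\Omega$ is
\begin{align}
&\sigma_k(\lambda(-A^u))=2^{-k}\tbinom nk,\quad \lambda(-A^u)\in\Gamma_k,\quad u>0\quad\text{in }\Omega,\label{eq:main}\\
&u(x)\to\infty\quad\text{as }d(x):=\operatorname{dist}(x,\partial\Omega)\to0,\label{eq:bc}
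\end{align}
where $\lambda(\cdot)$ denotes the vector of eigenvalues.

Solutions are understood in the viscosity sense of \cite{Li,LN}. A continuous $u>0$ is a \emph{sub-solution} if, whenever a $C^2$ function $\varphi$ touches $u$ from above, $\lambda=\lambda(-A^\varphi)$ satisfies $\lambda\in\Gamma_k$ and $\sigma_k(\lambda)\ge2^{-k}\binom nk$ at the contact point. It is a \emph{super-solution} if no $\varphi$ touching from below has $\lambda\in\Gamma_k$ and $\sigma_k(\lambda)>2^{-k}\binom nk$ there. It is a \emph{solution} if it is both. We call $u$ \emph{weakly $k$-admissible} if it is locally Lipschitz and $\lambda\in\bar\Gamma_k$ for all $\varphi$ touching from above. We set
\[
S(u)=\{x: u\text{ is not differentiable at }x\}.
\]

Gonz\'alez, Li and Nguyen \cite{GLN} proved that \eqref{eq:main}--\eqref{eq:bc} has exactly one continuous viscosity solution, and that it is locally Lipschitz. Li and Nguyen \cite{LN} determined it on the annulus $\{a<|x|<b\}$ for $k\ge2$. There $S(u)=\{|x|=\sqrt{ab}\}$, and $\partial_r\ln u$ jumps by $(n-2)/\sqrt{ab}$ across this sphere. Li, Nguyen and Xiong \cite{LNX} then showed that $u$ is always smooth near $\partial\Omega$, and that $u\notin C^1(\Omega)$ if $\partial\Omega$ is disconnected. Fang and Gursky \cite{FG} showed by Morse theory that a smooth solution can exist only if $H_j(\Omega)=0$ for all $j>n-k$. Duncan and Nguyen \cite{DN} derived the equations which hold along a singular hypersurface, assuming that it exists and is smooth. In the direction of regularity, J.~Wu \cite{JWu} proved smoothness off a closed null set when $k>n/2$, and W.~Wu and Zhou \cite{WZ} proved smoothness on convex domains.

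The obstructions in \cite{LNX,FG} give no lower bound on the size of the singular set. Our first result gives one, with the best constant. We will see that $\nabla\ln u$ has locally bounded variation when $k\ge2$. It therefore has two one-sided traces at $\HH^{n-1}$-almost every point of $S(u)$, and we denote their difference by $[\nabla\ln u]$.

\begin{thm}\label{thm:jump}
Let $2\le k\le n$, let $\Omega\subset\RR^n$ be a smooth bounded domain whose boundary has $N\ge2$ components, and let $u$ solve \eqref{eq:main}--\eqref{eq:bc}. Then $S(u)$ is countably $(n-1)$-rectifiable and
\begin{equation}\label{eq:jump}
\int_{S(u)}\big|[\nabla\ln u]\big|^{n-1}\,d\HH^{n-1}\ \ge\ \frac N2\,(n-2)^{n-1}\,|\Sph^{n-1}|.
\end{equation}
In particular, $S(u)$ has Hausdorff dimension exactly $n-1$.
\end{thm}

By the result of \cite{LN} recalled above, equality holds in \eqref{eq:jump} on every annulus, for every $n$ and $k$.

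Lower-dimensional homology also forces a singular set of a definite size.

\begin{thm}\label{thm:hom}
Let $2\le k\le n$ and $n-k+1\le j\le n-1$.
\begin{enumerate}[(i)]
\item Let $\Omega\subset\RR^n$ be bounded and open with $H_j(\Omega;\RR)\ne0$. Every weakly $k$-admissible $u$ which satisfies \eqref{eq:bc} has $\HH^j(S(u))>0$.
\item Let $j\le n-2$, $0<a<1$ and
\[
\Omega=\{(x',x'')\in\RR^{j+1}\times\RR^{n-j-1}:(|x'|-1)^2+|x''|^2<a^2\}.
\]
For the solution $u$ to \eqref{eq:main}--\eqref{eq:bc}, the set $S(u)$ is the $j$-dimensional sphere $\{|x'|=\sqrt{1-a^2},\ x''=0\}$, and $u$ is smooth elsewhere.
\end{enumerate}
\end{thm}

It was asked in \cite{LN} whether the singular set can have a given dimension other than $n-1$. Part (ii) shows that every integer from $n-k+1$ to $n-2$ occurs.

In the situations above, as in \cite{LN,LNX,FG}, the solution is singular because the domain carries no smooth sub-solution which blows up at the boundary. Li and Nguyen \cite{LN} asked whether the existence of a smooth sub-solution implies that of a smooth solution. The answer is no.

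\begin{thm}\label{thm:ball}
For every $n\ge3$ there are a smooth bounded domain $\Omega\subset\RR^n$, with $\bar\Omega$ diffeomorphic to a closed ball, and a positive $\underline u\in C^\infty(\Omega)$ such that:
\begin{enumerate}[(i)]
\item $\underline u$ satisfies \eqref{eq:bc} and $-A^{\underline u}>\frac12I$, so it is a strict sub-solution for every $k$;
\item for every $2\le k\le n$, the solution $u$ to \eqref{eq:main}--\eqref{eq:bc} has $\HH^{n-1}(S(u))>0$.
\end{enumerate}
\end{thm}

On a closed manifold $(M^n,g)$ with Schouten tensor $A_g$, the corresponding equation is the $\sigma_k$-Yamabe equation in the negative cone,
\begin{equation}\label{eq:mfd}
\sigma_k(\lambda(-A_{g_u}))=2^{-k}\tbinom nk,\qquad\lambda(-A_{g_u})\in\Gamma_k,\qquad g_u=u^{\frac4{n-2}}g.
\end{equation}
Eigenvalues are taken with respect to $g_u$, and viscosity solutions are defined as before. Assuming $\lambda(-A_g)\in\Gamma_k$, Gursky and Viaclovsky \cite{GV} obtained $C^1$ estimates for \eqref{eq:mfd} and solved a regularized equation. This yields a Lipschitz viscosity solution; see \cite{LN}. Interior $C^2$ estimates are known to fail \cite{STW}. To our knowledge it has remained open whether \eqref{eq:mfd} always has a smooth solution under this assumption, and \cite{LN} asks for an example with a solution which is not $C^2$. We give such examples for all $n$ and $k\ge 2$.

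\begin{thm}\label{thm:closed}
For every $n\ge3$ there is $R_n>0$ with the following property. Every closed connected hyperbolic $n$-manifold $M$ which contains an embedded ball of radius $R_n$ carries a smooth metric $g$ such that $A_g$ is negative definite and, for every $2\le k\le n$,
\begin{enumerate}[(i)]
\item every Lipschitz viscosity solution $u$ to \eqref{eq:mfd} has $\HH^{n-1}(S(u))>0$;
\item no $C^2$ metric conformal to $g$ has constant $\sigma_k$-curvature.
\end{enumerate}
\end{thm}

Closed hyperbolic manifolds exist in all dimensions \cite{Borel}. Their fundamental groups are residually finite, so each has a finite cover to which the theorem applies. A related phenomenon for surfaces in hyperbolic $3$-manifolds was found by M.-T.~Nguyen, Schlenker and Seppi \cite{NSS}: there may be a closed surface with principal curvatures in $(-1,1)$ but no minimal one.

The idea of testing admissibility on a minimal hypersurface comes from \cite{LN,LNX}, where it gives a contradiction if $u\in C^1$. We apply it to the Lipschitz solution itself. On an area minimizer, the jump of the gradient turns out to be a potential in a linear differential inequality, and \eqref{eq:jump} follows from the sharp Sobolev inequality below. This inequality is due to Case and Mengesha \cite{CM}, in arbitrary codimension. The appendix contains a short proof, by a different method, of the form that we need.

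\begin{thm}\label{thm:sob}
Let $m\ge3$ and $c_m=m(m-2)/4$. Let $\Sigma\subset\RR^{m+1}$ be a hypersurface, not necessarily compact or complete, which is locally a $W^{2,q}$ graph for some $q>m$. Suppose that it has a continuous unit normal $\nu$, and let $h=\frac1m\dv_\Sigma\nu$. For every Lipschitz function $\phi$ with compact support in $\Sigma$,
\[
\int_\Sigma\big(|\nabla_\Sigma\phi|^2+c_mh^2\phi^2\big)\ge c_m|\Sph^m|^{2/m}\|\phi\|^2_{L^{2m/(m-2)}(\Sigma)}.
\]
\end{thm}

We do not determine the cases of equality in \eqref{eq:jump}, and we do not claim that the factor $N/2$ is optimal for $N\ge3$. Since the left side of \eqref{eq:jump} is M\"obius invariant, the following question is natural.

\begin{question}
Does equality in \eqref{eq:jump} imply that $\Omega$ is M\"obius equivalent to an annulus?
\end{question}

Section \ref{sec:proofs} is arranged as follows. Subsection \ref{ss:pre} treats the first order structure of weakly admissible functions, and Subsection \ref{ss:jump} proves Theorem \ref{thm:jump}. Subsection \ref{ss:lem} contains a lemma on minimizing currents, from which Theorems \ref{thm:hom}, \ref{thm:ball} and \ref{thm:closed} are derived in Subsections \ref{ss:hom}--\ref{ss:closed}.

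\section{Proofs}\label{sec:proofs}

\subsection{Preliminary analysis}\label{ss:pre}

We use the following standard facts on $\Gamma_k$ (see \cite{CNS}). It is a connected component of $\{\sigma_k>0\}$, and each of its elements has at least $k$ positive entries. The set $\mathcal C$ of symmetric matrices $X$ with $\lambda(X)\in\bar\Gamma_k$ is a closed convex cone which contains the non-negative matrices. If $X\in\mathcal C$, its trace $\tr_PX$ over any subspace $P$ of dimension at least $n-k+1$ is non-negative. For $k\ge2$, the identity $2\sigma_2=(\tr X)^2-|X|^2$ gives $|X|\le\tr X$ on $\mathcal C$.

A mollifier is a non-negative $\eta\in C_c^\infty(B_1)$ of integral one, not necessarily even. We write $f_\varepsilon(x)=\int f(x+\varepsilon z)\eta(z)\,dz$.

\begin{lem}\label{lem:bv}
Let $2\le k\le n$ and let $u$ be weakly $k$-admissible in an open set $U$.
\begin{enumerate}[(a)]
\item $\nabla v\in BV_{\rm loc}(U)$. If $P$ is a subspace of dimension $j\ge n-k+1$ and $\pi_P$ is the orthogonal projection onto $P$, then
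\begin{equation}\label{eq:trace}
\tr_P\nabla^2v_\varepsilon\ge\Big(|\pi_P\nabla v|^2-\frac j2|\nabla v|^2\Big)_\varepsilon
\end{equation}
at every point at distance more than $\varepsilon$ from $\partial U$.
\item $v$ is differentiable at $x$ with gradient $p$ if and only if the mean of $|\nabla v-p|$ over $B_r(x)$ tends to $0$ as $r\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We work on a relatively compact subset of $U$. The sup-convolutions $v^\delta(x)=\sup_y\{v(y)-|x-y|^2/(2\delta)\}$ are semiconvex and uniformly Lipschitz, and they converge uniformly to $v$. The condition $\nabla^2v+Q(\nabla v)\in\mathcal C$ involves neither $x$ nor the value of $v$. Hence $v^\delta$ satisfies it in the viscosity sense, and so almost everywhere. The singular part of the distributional Hessian $D^2v^\delta$ is non-negative. Thus $D^2v^\delta+Q(\nabla v^\delta)\,dx$ is a $\mathcal C$-valued measure, and
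\[
|D^2v^\delta|\le\Delta v^\delta+C\,dx
\]
with $C$ independent of $\delta$. Testing with a cut-off function shows that $\nabla v^\delta$ is bounded in $BV_{\rm loc}$. So $\nabla v\in BV_{\rm loc}$ and $\nabla v^\delta\to\nabla v$ in $L^1_{\rm loc}$. In the limit, $D^2v+Q(\nabla v)\,dx$ is $\mathcal C$-valued. Mollifying and taking the trace over $P$ gives \eqref{eq:trace}.

(b) The functions $f_r(z)=(v(x+rz)-v(x))/r-p\cdot z$ are uniformly Lipschitz on bounded sets and vanish at $0$. If $\nabla f_r\to0$ in $L^1_{\rm loc}$, then $f_r\to0$ locally uniformly. Conversely, suppose that $f_r\to0$ locally uniformly. Since $|D^2f_r|\le\Delta f_r+Cr\,dz$, the family $\nabla f_r$ is bounded in $BV_{\rm loc}$, and hence it tends to $0$ in $L^1_{\rm loc}$.
\end{proof}

By (b), $S(u)$ is the approximate discontinuity set of the $BV_{\rm loc}$ map $\nabla v$. By the Federer--Vol'pert theorem \cite[Theorem 3.78]{AFP}, it is countably $(n-1)$-rectifiable, and $\HH^{n-1}$-almost all of its points are jump points of $\nabla v$.

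\subsection{Proof of Theorem \ref{thm:jump}}\label{ss:jump}

Only \eqref{eq:jump} remains to be proved. Put $m=n-1$.

\medskip\noindent{\it Step 1: Area minimizers.}
Let $Y_1,\dots,Y_N$ be the components of $\partial\Omega$ and $C_i(s)=\{x\in\Omega:\operatorname{dist}(x,Y_i)<s\}$. By \cite[Theorem 1.3]{LNX}, the function $d\,e^v$ is smooth in $\{0<d<\delta_1\}$ for some $\delta_1>0$, is $C^1$ up to $\partial\Omega$, and equals $1$ on $\partial\Omega$. Hence $Z=e^{mv}\nabla d$ satisfies
\[
\dv Z=e^{mv}\Big(-\frac md+O(1)\Big)<0\quad\text{in }\{0<d<3\delta\}
\]
for a small $\delta>0$, which we also choose so that the collars $C_i(3\delta)$ are disjoint. For each $i$, minimize
\[
\mathcal P(E)=\int_{\Omega\cap\partial^*E}e^{mv}\,d\HH^m
\]
among sets $E\subset\Omega$ of finite perimeter which contain $C_i(\delta)$ and are disjoint from $C_l(\delta)$ for all $l\ne i$. A minimizer $E_i$ exists by the direct method.

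For $i\ne l$ we have $\mathcal P(E_i\setminus E_l)+\mathcal P(E_l\setminus E_i)\le\mathcal P(E_i)+\mathcal P(E_l)$, so these two differences are again minimizers of the respective problems. After finitely many such replacements the $E_i$ are pairwise disjoint. A set has density $\frac12$ on its reduced boundary, so no point lies in more than two of the sets $\partial^*E_i$.

Fix $i$ and write $E=E_i$. Choose $s\in(2\delta,3\delta)$ with $\HH^m(\partial^*E\cap\{d=s\})=0$. Since $|Z|=e^{mv}$, with $Z$ the outward normal multiple on $\Omega\cap\partial C_i(s)$, the divergence theorem gives
\[
\int_{C_i(s)\setminus E}\dv Z\ge\mathcal P(E\cup C_i(s))-\mathcal P(E)\ge0.
\]
So $C_i(s)\subset E$ up to a null set. The same argument, applied to $\Omega\setminus E$, shows that $E$ is disjoint from $C_l(s)$ for $l\ne i$. Let $\Sigma^*=\Omega\cap\partial^*E$ and let $\Sigma$ be its closure. Then $\Sigma$ is a non-empty compact subset of $\{d\ge2\delta\}$, and near $\Sigma$ the set $E$ minimizes $\mathcal P$ without constraint.

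\medskip\noindent{\it Step 2: Regularity and first variation.}
As $v$ is Lipschitz near $\Sigma$, the Euclidean perimeter satisfies $P(E;B_r)\le(1+Cr)P(F;B_r)$ for small balls $B_r$ centered on $\Sigma$ and $E\triangle F\Subset B_r$. It follows that
\begin{equation}\label{eq:almost}
P(E;B_r)\le Cr^m,\qquad P(E;B_r)\le P(F;B_r)+Cr^{m+1}.
\end{equation}
By the regularity theorem for such almost minimizers \cite{Tam}, $\Sigma^*$ is a $C^{1,\alpha}$ hypersurface, open in $\Sigma$. The set $\Sigma\setminus\Sigma^*$ is empty if $n\le7$, and is $\HH^t$-null for all $t>n-8$ otherwise.

Let $\nu$ be the outer normal of $E$. At $\HH^m$-almost every $x\in\Sigma^*$, the map $\nabla v$ has approximate limits $p^\pm$ on the half-balls $\{x+z:\pm z\cdot\nu>0,\ |z|<r\}$ as $r\to0$ \cite[Theorem 3.77]{AFP}. Rescaling as in Lemma \ref{lem:bv}(b), we get
\[
v(x+z)=v(x)+p^\pm\cdot z+o(|z|)\quad\text{for }\pm z\cdot\nu\ge0.
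\]
In particular $p^\pm=\nabla_\Sigma v+a_\pm\nu$ for some bounded functions $a_\pm$.

Locally, after a rotation, $E=\{x_n<\gamma(x')\}$ with $|\nabla\gamma|\le\frac1{10}$. Put $L=\sqrt{1+|\nabla\gamma|^2}$. Compare $\gamma$ with $\gamma+t\zeta$, where $0\le\zeta\in C_c^\infty$, and let $t\to0^\pm$. This gives $I_+(\zeta)\ge0\ge I_-(\zeta)$, where
\[
I_\pm(\zeta)=\int e^{mv(x',\gamma)}\Big(\frac{\nabla\gamma\cdot\nabla\zeta}{L}+m\,p_n^\pm L\,\zeta\Big)dx'.
\]
Hence $h=-\frac1m\dv(\nabla\gamma/L)=\frac1m\dv_\Sigma\nu$ is a bounded function. Elliptic regularity gives $\gamma\in W^{2,q}_{\rm loc}$ for all $q<\infty$. Integrating by parts, we find $I_\pm(\zeta)=m\int e^{mv}(h+a_\pm)\zeta\,dx'$. Therefore $a_-\le-h\le a_+$ almost everywhere, and so
\begin{equation}\label{eq:min}
\min_\pm\,(a_\pm+h)^2\le\kappa^2,\qquad\text{where }\kappa:=\frac{a_+-a_-}2=\frac{|p^+-p^-|}{2}.
\end{equation}
Almost everywhere on $\Sigma^*$, we have $\kappa=0$ off $S(u)$ and $(n-2)\kappa=|[\nabla\ln u]|$ on $S(u)$.

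\medskip\noindent{\it Step 3: A differential inequality on $\Sigma^*$.}
In the same coordinates, fix a sign and take a mollifier supported in $B_{1/4}(\pm\frac12e_n)$. Its support lies in $\{\pm z\cdot\nu(x)>0\}$ for every $x$ on the graph. So, boundedly and almost everywhere on the graph, $\nabla v_\varepsilon\to p^\pm$, and the right side of \eqref{eq:trace} with $P=T_x\Sigma^*$ tends to $|\nabla_\Sigma v|^2-\frac m2|p^\pm|^2$. Since
\[
\Delta_\Sigma v_\varepsilon=\tr_{P}\nabla^2v_\varepsilon-mh\,\partial_\nu v_\varepsilon,
\]
we obtain, in the weak sense and for each of the two signs,
\[
\Delta_\Sigma v+\frac{m-2}2|\nabla_\Sigma v|^2\ge\frac m2\big(h^2-(a_\pm+h)^2\big).
\]
A distribution which dominates two bounded functions is a measure, and it dominates their maximum. By \eqref{eq:min} and a partition of unity,
\begin{equation}\label{eq:key}
\Delta_\Sigma v+\frac{m-2}2|\nabla_\Sigma v|^2\ge\frac m2(h^2-\kappa^2)\quad\text{weakly on }\Sigma^*.
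\end{equation}

\medskip\noindent{\it Step 4: Conclusion.}
We claim that
\begin{equation}\label{eq:one}
\int_{\Sigma^*}\kappa^m\,d\HH^m\ge|\Sph^m|.
\end{equation}
If $m=2$, then $\Sigma^*=\Sigma$ is a closed surface, and integrating \eqref{eq:key} gives $\int\kappa^2\ge\int h^2$. Willmore's inequality $\int h^2\ge4\pi$ holds for closed $W^{2,q}$ surfaces, by the smoothing described in the appendix. This proves \eqref{eq:one} for $m=2$.

Let $m\ge3$ and $\phi=e^{(m-2)v/2}$. Then \eqref{eq:key} reads
\[
-\Delta_\Sigma\phi+c_mh^2\phi\le c_m\kappa^2\phi .
\]
Test this with $\chi^2\phi$, where $\chi$ is Lipschitz with compact support in $\Sigma^*$. Theorem \ref{thm:sob} and H\"older's inequality yield
\begin{equation}\label{eq:cut}
c_m\big(|\Sph^m|^{2/m}-\|\kappa\|_{L^m(\Sigma^*)}^2\big)\|\chi\phi\|_{L^{2m/(m-2)}}^2\le\int_{\Sigma^*}\phi^2|\nabla_\Sigma\chi|^2.
\end{equation}
The compact set $\Sigma\setminus\Sigma^*$ is $\HH^{m-2}$-null. Cover it by finitely many balls $B_{r_l}(x_l)$ centered on it, with $\sum r_l^{m-2}$ small. Let $\chi=\min_l\chi_l$, where $0\le\chi_l\le1$ vanishes on $B_{r_l}(x_l)$, equals $1$ off $B_{2r_l}(x_l)$, and has Lipschitz constant $1/r_l$. By \eqref{eq:almost}, the right side of \eqref{eq:cut} is at most $C\sum r_l^{m-2}$, while $\chi=1$ off a set of measure at most $C\sum r_l^m$. Letting $\sum r_l^{m-2}\to0$ proves \eqref{eq:one}.

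Finally, sum \eqref{eq:one} over $i=1,\dots,N$. Each point of $S(u)$ is counted at most twice, and \eqref{eq:jump} follows.\hfill$\Box$

\subsection{A lemma on minimizing currents}\label{ss:lem}

We refer to \cite[Chapter 4]{Fed} for integral currents.

\begin{lem}\label{lem:conf}
Let $2\le k\le n$ and $n-k+1\le j\le n-1$. Let $u$ be weakly $k$-admissible in an open set $U$, with $\HH^j(S(u))=0$. Let $c<c'$ and suppose that $K=\{x\in U:v\le c'\}$ is compact. Let $\omega$ be a smooth closed $j$-form on $U$, and let $T_0$ be an integral $j$-current with
\[
\spt T_0\subset\{v<c'\},\qquad\spt\partial T_0\subset\{v<c\}.
\]
Then there is an integral $j$-current $T$ with $\partial T=\partial T_0$, $T(\omega)=T_0(\omega)$ and $\spt T\subset\{v\le c\}$.
\end{lem}

\begin{proof}
Let $\Theta(s)=e^{js}/(c'-s)$ for $s<c'$, and $\Theta(c')=\infty$. Note that $\Theta'/\Theta\ge j$. Minimize $\int\Theta(v)\,d\|T\|$ among integral currents supported in $K$ with $\partial T=\partial T_0$ and $T(\omega)=T_0(\omega)$. The functional is finite at $T_0$ and controls the mass. It is lower semicontinuous, because $\Theta(v)$ is an increasing limit of positive continuous functions on $K$. The Federer--Fleming compactness theorem provides a minimizer $T$.

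Let $\mu=\|T\|$ and $D=\{c<v<c'\}$. Since $\mu(\{v=c'\})=0$, it suffices to prove that $\mu(D)=0$. As $\mu\ll\HH^j$, the function $v$ is differentiable $\mu$-almost everywhere. Write $\nabla v=\nabla^\top v+\nabla^\perp v$ for the splitting along and normal to the approximate tangent plane of $T$.

The flow of a vector field $X\in C_c^\infty(D;\RR^n)$ preserves $K$ and fixes a neighborhood of $\spt\partial T$. By the homotopy formula it also preserves $T(\omega)$. Therefore
\[
\int\big(\Theta(v)\dv_TX+\Theta'(v)\nabla v\cdot X\big)\,d\mu=0.
\]
Take $X=(\psi/\Theta)(v_\varepsilon)\,Y$, where $0\le\psi\in C_c^\infty((c,c'))$ and $Y$ is smooth near $K$. By Lemma \ref{lem:bv}(b), $\nabla v_\varepsilon\to\nabla v$ boundedly and $\mu$-almost everywhere. In the limit,
\begin{equation}\label{eq:fv}
\int\Big(\psi(v)\dv_TY+\psi'(v)\nabla^\top v\cdot Y+\psi(v)\frac{\Theta'}{\Theta}(v)\nabla^\perp v\cdot Y\Big)d\mu=0.
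\end{equation}
Now take $Y=\nabla v_\varepsilon$ and bound $\dv_TY$ from below by \eqref{eq:trace}. By Lemma \ref{lem:bv}(b), the right side of \eqref{eq:trace} tends to $|\nabla^\top v|^2-\frac j2|\nabla v|^2$ boundedly and $\mu$-almost everywhere. Using $\Theta'/\Theta\ge j$, we obtain
\begin{equation}\label{eq:fv2}
\int\Big(\big(\psi'(v)-\tfrac j2\psi(v)\big)|\nabla^\top v|^2+\tfrac j2\psi(v)|\nabla^\perp v|^2\Big)d\mu\le0.
\end{equation}

Fix $c_1\in(c,c')$. Let $\psi_0(s)=e^{js-1/(s-c_1)}$ for $s>c_1$ and $\psi_0(s)=0$ otherwise, so that $\psi_0'\ge j\psi_0$. Let $0\le\chi_\delta\le1$ be smooth, equal to $1$ for $s\le c'-2\delta$ and to $0$ for $s\ge c'-\delta$, with $|\chi_\delta'|\le2/\delta$. With $\psi=\psi_0\chi_\delta$, inequality \eqref{eq:fv2} gives
\[
\int\psi(v)|\nabla v|^2\,d\mu\le\frac C\delta\,\mu(\{v>c'-2\delta\})\le C'\int_{\{c'-2\delta<v<c'\}}\Theta(v)\,d\mu.
\]
The right side tends to $0$ with $\delta$. As $c_1$ is arbitrary, $\nabla v=0$ at $\mu$-almost every point of $D$. Taking $Y(x)=x$ in \eqref{eq:fv}, we then get $\int\psi(v)\,d\mu=0$ for every $\psi$ as above. Hence $\mu(D)=0$.
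\end{proof}

\subsection{Proof of Theorem \ref{thm:hom}}\label{ss:hom}

(i) By de Rham's theorem there are an integral $j$-cycle $T_0$ with compact support in $\Omega$ and a closed form $\omega$ with $T_0(\omega)\ne0$. The sub-level sets of $v$ are compact. If $\HH^j(S(u))=0$, apply Lemma \ref{lem:conf} with $c<\min_\Omega v$ and $c'>\max_{\spt T_0}v$. The resulting current has empty support, yet $T(\omega)\ne0$. This is a contradiction.

\medskip\noindent
(ii) The metric $|x'|^{-2}\mathring g$ is the product of the unit sphere $\Sph^j$ and the hyperbolic space $\mathbb H^{n-j}$. In these terms $\Omega$ is the product of $\Sph^j$ with a geodesic ball, of radius $t_*$ say. Let $t$ be the distance to the center of this ball. Then $\{t=0\}$ is the sphere in the statement. By uniqueness and conformal invariance, the solution metric is invariant under $O(j+1)\times O(n-j)$, so it equals $e^{2V(t)}|x'|^{-2}\mathring g$. Where $V$ is twice differentiable, the eigenvalues of $-e^{2V}A^u$ are
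\begin{gather*}
\tfrac12(V'^2-1)\quad(j\text{ times}),\qquad\tfrac12(V'^2+1)+V'\coth t\quad(n-j-1\text{ times}),\\
V''-\tfrac12(V'^2-1)\quad(\text{once}).
\end{gather*}
Let $\mu\in\RR^{n-1}$ be the vector formed by the first $n-1$ of them. Recall that $n-j\le k-1$.

A constant test function has only $n-j$ positive eigenvalues. Hence $V$ has no local maximum on $[0,t_*)$, and so it is increasing. Since the sum of the eigenvalues is non-negative, $V$ is locally semiconvex in $(0,t_*)$, and the equation holds at almost every $t$. At such a point there are at least $k$ positive eigenvalues, which forces $V'>1$.

Suppose that $V'(t_0^-)<p<V'(t_0^+)$ for some $t_0>0$. Then $p>1$, and $V(t_0)+p(t-t_0)+L(t-t_0)^2$ touches $V$ from below for every $L$. For large $L$ this violates the super-solution property. Thus $V\in C^1((0,t_*))$ and $V'\ge1$. Where $V'>1$, all entries of $\mu$ are positive, and the equation is equivalent to
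\begin{equation}\label{eq:ode}
V''=\frac{2^{-k}\binom nke^{2kV}-\sigma_k(\mu)}{\sigma_{k-1}(\mu)}+\frac{V'^2-1}2 .
\end{equation}
Suppose that $V'(t_0)=1$ for some $t_0>0$. Then $\mu(t_0)$ has at most $k-2$ non-zero entries, so $\sigma_{k-1}(\mu)$ and $\sigma_k(\mu)$ tend to $0$ as $t\to t_0$. By \eqref{eq:ode}, $V''>0$ almost everywhere near $t_0$. By semiconvexity $V'$ is strictly increasing there, which contradicts $V'\ge1$.

Hence $V'>1$ on $(0,t_*)$. The right side of \eqref{eq:ode} is then a continuous function of $t$, and \eqref{eq:ode} holds in the viscosity sense. So $V$ is $C^2$, and therefore smooth, on $(0,t_*)$. Finally $V(t)\ge V(0)+t$, so $u$ is not differentiable at any point of $\{t=0\}$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:ball}}\label{ss:ball}

The domain is a thin biconcave disc. Write $x=(x',x_n)$. Fix $q\in C^\infty(\RR^{n-1})$ with $1\le q\le400$, $q=400$ on $\{|x'|\le\frac18\}$ and $q=1$ on $\{|x'|\ge\frac14\}$. For $0<\varepsilon\le\frac12$ put
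\[
w_0(x)=\varepsilon(1-|x'|^2)-\frac{q(x')\,x_n^2}\varepsilon,\qquad\Omega=\{w_0>0\},\qquad\Omega_\tau=\{w_0>\tau\}.
\]
The diffeomorphism $\Psi(y)=(y',\varepsilon y_n/\sqrt{q(y')})$ satisfies $w_0\circ\Psi=\varepsilon(1-|y|^2)$. So $\Psi$ maps the closed unit ball onto $\bar\Omega$, and $\nabla w_0\ne0$ on $\partial\Omega$. In view of \eqref{eq:A}, we write $W[w]=-w\nabla^2w+\frac12|\nabla w|^2I$.

\begin{lem}\label{lem:adm}
If $\varepsilon$ is small, then $W[w_0]$ is positive definite on $\bar\Omega$.
\end{lem}

\begin{proof}
Let $s=x_n/\varepsilon$ and $P=w_0/\varepsilon$, so that $0\le P\le1$ on $\bar\Omega$. For $\zeta=(\zeta',\zeta_n)$,
\begin{align*}
-w_0\nabla^2w_0(\zeta,\zeta)&=P\big(2\varepsilon^2|\zeta'|^2+\varepsilon^2s^2\nabla^2q(\zeta',\zeta')+4\varepsilon s(\nabla q\cdot\zeta')\zeta_n+2q\zeta_n^2\big)\\
&\ge2\varepsilon^2P|\zeta|^2-C_q\varepsilon^2s^2|\zeta|^2,
\end{align*}
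where $C_q$ depends only on $q$. Also $\frac14|\nabla w_0|^2\ge\frac14(\partial_nw_0)^2=q^2s^2\ge s^2$. If $C_q\varepsilon^2\le1$, then $W[w_0]\ge(2\varepsilon^2P+\frac14|\nabla w_0|^2)I$, which is positive on $\bar\Omega$.
\end{proof}

We fix such an $\varepsilon$. Since $W[Lw_0]=L^2W[w_0]$, the function $\underline u=(Lw_0)^{-(n-2)/2}$ satisfies (i) for large $L$. Assertion (ii) follows from the next lemma with $\tau$ small, because $w\to0$ at $\partial\Omega$.

\begin{lem}\label{lem:neck}
There is $\beta>0$ with the following property. Let $2\le k\le n$ and $0<\tau\le\beta$. Let $u$ be a Lipschitz viscosity solution to \eqref{eq:main} near $\bar\Omega_\tau$, with $w\le\beta$ on $\partial\Omega_\tau$. Then $\HH^{n-1}(S(u)\cap\Omega_\tau)>0$.
\end{lem}

\begin{proof}
We compare $w$ with the functions $b=\pm(|x-z|^2-r^2)/(2r)$, which satisfy $W[tb]=\frac12t^2I$ for $t>0$. By the definition of a viscosity solution, $tb$ cannot touch $w$ from below if $t<1$, and cannot touch $w$ from above if $t>1$. Hence, within $\Omega_\tau$, the quotient $w/b$ has neither a local minimum less than $1$ nor a local maximum greater than $1$ where $b>0$.

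Let $z_\pm=\pm(\frac\varepsilon{10}+\frac18)e_n$ and $b_\pm=4(|x-z_\pm|^2-\frac1{64})$. The closed balls of radius $\frac18$ about $z_\pm$ lie in $\{|x'|\le\frac18,\ |x_n|\ge\frac\varepsilon{10}\}$. On the other hand, $|x_n|\le\frac\varepsilon{20}$ on $\bar\Omega\cap\{|x'|\le\frac18\}$. So $b_\pm>0$ on $\bar\Omega$, and we may set
\[
\beta=\min\Big\{\frac\varepsilon{100},\ \min_{\bar\Omega}b_+,\ \min_{\bar\Omega}b_-\Big\}>0.
\]
Then $w\le b_\pm$ on $\partial\Omega_\tau$, and hence in $\Omega_\tau$. On the $x_n$-axis in $\Omega$ we have $\min_\pm b_\pm=\ell+4\ell^2$ with $\ell=\frac\varepsilon{10}-|x_n|$. Therefore
\begin{equation}\label{eq:axis}
w<\varepsilon/8\quad\text{on }\Omega_\tau\cap\{x'=0\}.
\end{equation}

If $\bar B_r(z)\subset\Omega_\tau$, comparison with $b=(r^2-|x-z|^2)/(2r)$ gives $w(z)\ge r/2$. Consider the disc $D=\{|x'|\le\frac12,\ x_n=0\}$ and its rim $\partial D$. Take $z\in D$ and $r=\varepsilon/40$, or $z\in\partial D$ and $r=\varepsilon/2$. In both cases $|x'|\le\frac34$ and $qx_n^2\le\varepsilon^2/4$ on $\bar B_r(z)$, so that $w_0\ge3\varepsilon/16>\tau$ there. Thus
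\[
w\ge\varepsilon/80\ \text{ on }D,\qquad w\ge\varepsilon/4\ \text{ on }\partial D.
\]

Suppose that $\HH^{n-1}(S(u)\cap\Omega_\tau)=0$. Apply Lemma \ref{lem:conf} with $U=\Omega_\tau$, $j=n-1$, $\omega=0$, $e^{-c}=\varepsilon/6$, $e^{-c'}=\varepsilon/90$, and $T_0$ the oriented disc $D$. The set $K=\{w\ge\varepsilon/90\}$ is compact because $w\le\varepsilon/100$ on $\partial\Omega_\tau$. We obtain $T$ with $\partial T=\partial T_0$ and $\spt T\subset\{w\ge\varepsilon/6\}$. By \eqref{eq:axis}, $\spt T$ does not meet the $x_n$-axis.

Let $\pi(x)=x'$. Then $\pi_\#(T-T_0)$ is a compactly supported cycle of top dimension in $\RR^{n-1}$, so it vanishes by the constancy theorem. Hence $0\in\spt\pi_\#T_0=\spt\pi_\#T\subset\pi(\spt T)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}}\label{ss:closed}

We join the metric $w_0^{-2}\mathring g$ to the hyperbolic metric by a slow interpolation, in the spirit of Farrell and Jones \cite{FJ}. On the unit ball $B$, let
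\[
\rho=\tfrac12(1-|y|^2),\qquad g_1=(2\varepsilon)^{-2}\Psi^*\mathring g .
\]
Then $g_1$ is a smooth metric on $\bar B$, we have $\rho^{-2}g_1=\Psi^*(w_0^{-2}\mathring g)$, and $\rho^{-2}\mathring g$ is the hyperbolic metric. Fix a smooth $\theta:\RR\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For small $\tau>0$ set
\[
\chi=\theta\Big(\frac{\ln\rho}{\ln\tau}\Big),\qquad\bar g=\chi g_1+(1-\chi)\mathring g,\qquad g_\tau=\rho^{-2}\bar g .
\]
Thus $g_\tau=\Psi^*(w_0^{-2}\mathring g)$ on $\{\rho\ge\tau\}$, and $g_\tau$ is hyperbolic on $\{\rho\le\tau^2\}$.

The metrics $\bar g$ are uniformly equivalent to $\mathring g$. On $\{\rho\le\tau\}$ their coefficients satisfy
\[
\rho|\partial\bar g|+\rho^2|\partial^2\bar g|\le C\big(\tau+|\ln\tau|^{-1}\big),
\]
with $C$ independent of $\tau$. On this set, the conformal transformation law therefore gives
\begin{align*}
-g_\tau^{-1}A_{g_\tau}&=\tfrac12|d\rho|_{\bar g}^2I-\bar g^{-1}\big(\rho\nabla^2_{\bar g}\rho+\rho^2A_{\bar g}\big)\\
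&=\tfrac12|d\rho|^2_{\bar g}I+O\big(\tau+|\ln\tau|^{-1}\big),
\end{align*}
and $|d\rho|_{\bar g}$ is bounded below by a positive constant. On $\{\rho\ge\tau\}$ we use Lemma \ref{lem:adm}. Together these give a constant $\Lambda\ge1$, independent of $\tau$, such that for all small $\tau$
\begin{equation}\label{eq:Lam}
\text{all eigenvalues of }-g_\tau^{-1}A_{g_\tau}\text{ are at least }\tfrac12\Lambda^{-2}\text{ in }B.
\end{equation}

Fix such a $\tau$ with $4\Lambda\varepsilon\tau\le\beta$, and let $R_n$ exceed the hyperbolic radius of $\{\rho\ge\tau^2\}$. Identify the given ball of $M$ with the hyperbolic ball of radius $R_n$ centered at $0\in B$. Let $g$ equal $g_\tau$ on this ball and the hyperbolic metric elsewhere. Then $g$ is smooth, and the bound \eqref{eq:Lam} holds on all of $M$.

\medskip\noindent
(i) Let $u$ be a Lipschitz viscosity solution to \eqref{eq:mfd}, and write $g_u=f^{-2}g$. The constant $\min_M u$ touches $u$ from below, and the eigenvalues of the corresponding test metric are at least $\frac12(\max f)^2\Lambda^{-2}$. The super-solution property gives $f\le\Lambda$.

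Use $\Psi$ to identify $\{\rho>\tau\}$ with $\Omega_{2\varepsilon\tau}$. There $g_u=w^{-2}\mathring g$ with $w=fw_0$, and $w^{-(n-2)/2}$ is a locally Lipschitz viscosity solution to \eqref{eq:main}. On $\partial\Omega_{4\varepsilon\tau}$ we have $w\le4\Lambda\varepsilon\tau\le\beta$. Lemma \ref{lem:neck}, applied on $\Omega_{4\varepsilon\tau}$, shows that $\HH^{n-1}(S(u))>0$.

\medskip\noindent
(ii) Suppose that $u\in C^2(M)$ and that $\sigma_k(\lambda(-A_{g_u}))$ is constant. At a minimum point of $u$ we have $-A_{g_u}\ge-A_g>0$, so the constant is positive. Since $M$ is connected and $\Gamma_k$ is a component of $\{\sigma_k>0\}$, we get $\lambda(-A_{g_u})\in\Gamma_k$ everywhere. A multiple of $u$ then solves \eqref{eq:mfd} classically, and hence in the viscosity sense. This contradicts (i).\hfill$\Box$

\appendix
\section{Appendix: Proof of Theorem \ref{thm:sob}}

We apply the Alexandrov--Bakelman--Pucci method on submanifolds, as developed by Brendle \cite{Bre}, to an extremal function.

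\medskip\noindent{\it Step 1: Reduction to an extremal function.}
Cover $\spt\phi$ by finitely many graph patches. In one patch after another, replace the graph function $\gamma$ by $\gamma+\zeta(\gamma_\varepsilon-\gamma)$, where $\zeta$ is a cut-off function. This keeps smooth parts smooth. It yields hypersurfaces which are smooth near the image of $\spt\phi$ and converge to $\Sigma$ in $C^1$ and $W^{2,q}$. Both sides of the inequality pass to the limit, so we may assume that $\Sigma$ is smooth and compact, possibly with boundary, and that $\phi\in H_0^1(\Sigma)$. As $\frac{2m}{m-2}>2$, we may also assume that $\Sigma$ is connected.

Let $Y$ be the infimum of the left side over $\phi\in H^1_0(\Sigma)$ with $\|\phi\|_{L^{2m/(m-2)}}=1$. Then $Y>0$, since either $\partial\Sigma\ne\emptyset$ or $h\not\equiv0$. Suppose that $Y<c_m|\Sph^m|^{2/m}$. The right side is the Sobolev constant of $\RR^m$. An infimum of this type which lies below that constant is attained by a smooth function, positive in the interior and zero on the boundary (\cite{Aub}; see \cite{BN} for the Dirichlet condition). A multiple $\phi$ of this function satisfies
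\[
-\Delta_\Sigma\phi+c_mh^2\phi=c_m\phi^{\frac{m+2}{m-2}},\qquad\int_\Sigma\phi^{\frac{2m}{m-2}}=(Y/c_m)^{m/2}<|\Sph^m|.
\]
Then $\psi=\phi^{-2/(m-2)}$ tends to $\infty$ at $\partial\Sigma$, and
\begin{equation}\label{eq:psi}
\tfrac2m\psi\Delta_\Sigma\psi=1+|\nabla_\Sigma\psi|^2-h^2\psi^2,\qquad\int_\Sigma\psi^{-m}<|\Sph^m|.
\end{equation}

\medskip\noindent{\it Step 2: The contact set.}
For each $\xi\in\RR^{m+1}$, the function $\psi(x)-\xi\cdot x$ attains its minimum over $\Sigma$ at an interior point $x$. At this point, for some $y\in\RR$,
\[
\xi=\nabla_\Sigma\psi(x)+y\nu(x),\qquad X:=\nabla_\Sigma^2\psi+y\,D\nu\ge0 .
\]
So the map $(x,y)\mapsto\nabla_\Sigma\psi+y\nu$, whose Jacobian is $\det X$, sends $\{X\ge0\}$ onto $\RR^{m+1}$. Put $R^2=1+|\nabla_\Sigma\psi|^2$, so that $1+|\xi|^2=R^2+y^2$. By \eqref{eq:psi},
\[
\frac{\tr X}m=\frac{R^2+y^2-(y-h\psi)^2}{2\psi}.
\]
We use the area formula, the inequality $\det X\le(\tr X/m)^m$ on $\{X\ge0\}$, and the substitution $y=R\sinh\theta$. They give
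\begin{equation}\label{eq:abp}
\int_{\RR^{m+1}}\frac{d\xi}{(1+|\xi|^2)^{m+1/2}}\le\int_\Sigma(2\psi)^{-m}\,J\Big(\frac{h\psi}R\Big),
\end{equation}
where
\[
J(b)=\int_\RR\Big(1-\frac{(\sinh\theta-b)^2}{\cosh^2\theta}\Big)_+^m\,d\theta .
\]

\medskip\noindent{\it Step 3: $J$ is constant.}
For $\alpha>0$, the inequality $|\sinh\theta-b|<\tanh\alpha\cosh\theta$ is equivalent to
\[
\sinh(\theta-\alpha)<b\cosh\alpha<\sinh(\theta+\alpha).
\]
This defines an interval of length $2\alpha$, whatever the value of $b$. So the distribution function of the integrand of $J(b)$ does not depend on $b$, and
\[
J(b)=J(0)=\int_\RR(1+z^2)^{-m-1/2}\,dz .
\]
By Fubini's theorem, the left side of \eqref{eq:abp} equals
\[
J(0)\int_{\RR^m}(1+|x|^2)^{-m}\,dx=J(0)\,2^{-m}|\Sph^m|.
\]
Hence $\int_\Sigma\psi^{-m}\ge|\Sph^m|$, which contradicts \eqref{eq:psi}.\hfill$\Box$

\end{document}
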